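\documentclass[12pt]{amsart}
\usepackage{amsmath,amstext,amsfonts,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{corol}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\A}{{\mathbb A}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{On lattices of bounded maximal index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean lattices, perfection, maximal index, kissing number}

\begin{abstract}
The maximal index of an $n$-dimensional lattice measures how far $n$
independent minimal vectors can be from forming a basis. We prove that,
for every $d$, the perfect lattices of maximal index $d$ generated by their
minimal vectors fall into finitely many series, with finitely many
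exceptions. For $d\le3$ the only series are $\A_n$ and the Barnes lattices
$L_n^2$. We also prove that, in large dimension, the largest number of pairs
of minimal vectors of a lattice of maximal index at most $d$ is
$\frac{n(n+1)}2+\lfloor\log_3d\rfloor\,n$ plus a constant.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Korkine and Zolotareff ([K-Z]; see [M2], Section 6.1)
characterizes the root lattice $\A_n$: up to similarity, it is the only
perfect lattice in which any $n$ independent minimal vectors form a basis.
Our purpose is to extend this theorem from index $1$ to an arbitrary index.

Let $L$ be a lattice of dimension $n$, let $S(L)$ be its set of minimal
vectors, and put $s(L)=\frac12|S(L)|$. The lattice is \emph{well rounded}
if $S(L)$ has rank $n$, and \emph{perfect} if no non-zero quadratic form
vanishes on $S(L)$. Perfection implies $s(L)\ge\frac{n(n+1)}2$. The
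\emph{maximal index} $\iota(L)$ of a well rounded lattice is the largest
absolute value of the determinant of $n$ minimal vectors in a basis of $L$.

After work of Watson and Ryshkov, the possible indices were determined
up to dimension $9$ in [M1] and [K-M-S]. For perfect lattices of arbitrary
dimension, attention has centred on index $2$. Martinet [M1] conjectured that
those generated by their minimal vectors have dimension at most $7$.
Berg\'e [B] proved this when no sum of fewer than $n$ independent minimal
vectors lies in $2L$.

From index $3$ on, the dimension is no longer bounded. We show that a single
construction accounts for this. Write $N(y)=y\cdot y$. Let $M$ be a lattice of
minimum $2$, and let $h$ be a primitive vector of the dual lattice with
$N(h)\le1$. For $m\ge1$ put
$$
\begin{gathered}
M_m=\{(y,x)\in M\times\Z^m\mid x_1+\dots+x_m=h\cdot y\},\\
N(y,x)=N(y)-(h\cdot y)^2+x_1^2+\dots+x_m^2 .
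\end{gathered}\eqno(1)
$$
This lattice has dimension $\dim M+m-1$, and $M_1\simeq M$. We call
$(M_m)_{m\ge1}$ the \emph{series} of $(M,h)$. The pair is \emph{admissible}
unless $N(h)=1$ and $2h\in M$. The families $\A_n$ and $\D_n$, and Barnes's
lattices $L_n^r$ with $r$ fixed ([Ba]; see Section 6), are series. That of
$\D_n$ is not admissible.

\begin{theorem}\label{main}
For every $d$ there are finitely many admissible pairs $(M,h)$, with $M$
perfect, and an integer $n_0$, with the following property. For $n\ge n_0$,
the $n$-dimensional members of their series represent, once each, the
similarity classes of perfect lattices of dimension $n$ and maximal index
$d$ which are generated by their minimal vectors.
\end{theorem}

In particular, the number of these classes is eventually independent of $n$.
By contrast, the number of all perfect lattices eventually exceeds
$e^{n^{1-\va}}$ ([Bc]).

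[{\small Generation by minimal vectors is a necessary hypothesis. Adjoining to $\A_n$ a
vector with $2a\ge10$ coordinates $\pm\frac12$, the others zero, gives about
$n/2$ perfect lattices of maximal index $2$. But every perfect lattice contains,
with index at most $\iota(L)$, one which satisfies this hypothesis.}]

The next statement holds in all dimensions.

\begin{theorem}\label{section}
There is an absolute constant $C$ such that every perfect lattice of dimension
$n$, minimum $2$ and maximal index $d$ contains a root lattice $\A_m$ with
$m\ge n-Cd^8$.
\end{theorem}

For the first three indices we determine the series.

\begin{theorem}\label{three}
For $n$ large enough, the perfect lattices of dimension $n$ and maximal index
at most $3$ which are generated by their minimal vectors are, up to
similarity, $\A_n$ (of index $1$) and $L_n^2$ (of index $3$).
\end{theorem}

We do not estimate the thresholds in Theorems \ref{main} and \ref{three}.
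Thus for index $2$ we obtain finiteness, but not Martinet's bound $7$.
For index $3$ some threshold is needed, since there are two such lattices in
dimension $8$ ([M3], Section 2.3).

Finally we drop the hypothesis of perfection.

\begin{theorem}\label{kissing}
Let $s_d(n)$ be the maximum of $s(L)$ over the well rounded lattices of
dimension $n$ and maximal index at most $d$. There is an integer $b(d)$ such
that, for $n$ large enough,
$$s_d(n)=\frac{n(n+1)}2+\lfloor\log_3d\rfloor\,n+b(d)\,.$$
\end{theorem}

The closest earlier results for general $d$ concern integer matrices of rank $n$
whose $n\times n$ minors are at most $d$ in absolute value. Heller [H] bounded the
number of non-parallel columns by $\frac{n(n+1)}2$ when $d=1$. For large $n$,
Geelen, Nelson and Walsh [G-N-W] obtained the bound $\frac{n(n+1)}2+f(d)n$, and Paat,
Stallknecht, Walsh and Xu [P-S-W-X] showed that one may take $f(d)=80d^7$.
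Such a matrix can have $\frac{n(n+1)}2+(d-1)n$ non-zero columns distinct up to sign
([L-P-S-X]), so the logarithm in Theorem \ref{kissing} is due to the Euclidean
structure. We borrow several tools from these papers, as indicated in Section 3.

\section{Notation}

The integer $d\ge1$ is fixed, and the words ``bounded'' and ``large'' refer to
constants which depend only on $d$. Euclidean lattices are scaled to minimum $2$.

Let $L$ be a free abelian group of rank $n$. A \emph{system} in $L$ is a finite set
$S=-S$ of non-zero vectors of $L$ which spans $\R L$. We put $s(S)=\frac12|S|$, and
we call
$$\ex(S)=s(S)-\frac{n(n+1)}2$$
the \emph{excess} of $S$. The \emph{index} of an independent family $B\subset L$ is
$[L\cap\R B:\Z B]$. It cannot decrease when $B$ is enlarged. We denote by $\iota(S)$
the largest index of an independent family in $S$.
\emph{All systems are assumed to satisfy $\iota(S)\le d$.}

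A \emph{flat} is a subspace $F$ spanned by vectors of $S$. The non-zero images of $S$
in $L/(L\cap F)$ form the \emph{contracted} system $S/F$, written $S/x$ if $F=\R x$.
A block determinant gives
$$\iota(S\cap F)\,\iota(S/F)\le\iota(S)\,.\eqno(2)$$
We shall use the theorem of Lee, Paat, Stallknecht and Xu ([L-P-S-X], Theorem 2)
that every system of rank $n$ satisfies
$$s(S)\le d^2\,\frac{n(n+1)}2\,.\eqno(3)$$

A \emph{circuit} is a minimal dependent set. A linear or affine relation which is unique up to a
scalar is always written with coprime integer coefficients. Two points of $L$ are
\emph{adjacent}, or \emph{neighbours}, if their difference lies in $S$. Every
subset of $L$ thus becomes a graph, whose edges we view as pairs of vectors of $S$.
For a finite set $Q$, we denote by $\Z^Q_0$ the group of vectors of $\Z^Q$ with sum zero.
If $a$ is a function on $Q$ and $A\subset Q$, we write $a(A)=\sum_{p\in A}a_p$.

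\medskip
Sections 3 to 5 use no Euclidean structure until the proof of Theorem \ref{section}.
They show that a system of non-negative excess is a graph attached to a part of bounded rank.
Section 6 proves Theorem \ref{main}. Section 7 studies how such a graph can be
attached in a Euclidean lattice. This yields Theorems \ref{three} and \ref{kissing}
in Sections 8 and 9.

\section{Properties of a system of bounded index}

\subsection{Relations and indices}
The first lemma is essentially the bound on spikes of [P-S-W-X], Section 2.
Its idea goes back to Heller.

\begin{lemma}\label{lift}
Let $e\in L$ be primitive, and consider a circuit of $r$ vectors of $L/\Z e$, each having
at least two lifts in $S$. Then $S$ contains $r$ independent vectors of index at least
$r/2$. In particular $r\le2d$.
\end{lemma}

\begin{proof}
Let $(a_i)$ be the relation of the circuit. For any lifts $x_i$ we have
$\sum a_ix_i=\lambda e$ with $\lambda\in\Z$. Changing one lift changes $\lambda$ by a
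non-zero integer which does not depend on the other lifts. Hence some choice gives
$|\lambda|\ge r/2$. The $x_i$ are then independent, and $e$ has order $|\lambda|$ modulo
the group they generate.
\end{proof}

\begin{lemma}\label{bond}
Let $Q\subset L$ be a finite set with a unique affine relation $\sum a_pp=0$.
If $Q$ is the disjoint union of two connected sets $A$, $B$ with $a(A)\ne0$, then $S$
contains $|Q|-2$ independent vectors of index at least $|a(A)|$.
\end{lemma}

\begin{proof}
The differences of points of $Q$ generate the group $\Z^Q_0/\Z a$, of rank $|Q|-2$.
Its quotient by the edges of spanning trees of $A$ and $B$ is $\Z/a(A)\Z$.
\end{proof}

\subsection{Contraction of a vector}

\begin{lemma}\label{loss}
For every $x\in S$ we have $s(S)-s(S/x)\le2d^5n$.
\end{lemma}

\begin{proof}
Let $e$ generate $L\cap\R x$. For $k\ne0$, the vector $ke$ and any pair $(y,y+ke)$ with
$y\notin\R e$ have index at least $|k|$. So $S$ has at most $d$ pairs on $\R e$, and
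a vector of $S/x$ has at most $d+1$ lifts. Let $T$ be the set of vectors of $S/x$
with at least two lifts. Then $s(S)-s(S/x)\le d+d\,s(T)$, and by Lemma \ref{lift} the
circuits of $T$ have at most $2d$ elements.

It suffices to show that a system $T$ with this last property satisfies
$s(T)\le2d^4\operatorname{rank}T$. Let $Z$ be a largest circuit of $T$ (a pair $\pm z$
counts as a circuit), and let $z\in Z$. If two distinct vectors $y,y'\in T\sm\R Z$ were
congruent modulo $\R z$, then $(Z\sm\{z\})\cup\{y,y'\}$ would be a larger circuit.
Therefore $s(T)-s(T/z)\le s(T\cap\R Z)\le2d^4$, by (3). The circuits of $T/z$ again
have at most $2d$ elements, and induction applies.
\end{proof}

A \emph{triangle} of $e\in S$ is a pair $\{x,e-x\}\subset S$. Let $t(e)$ be the number of
these pairs, and put $q(e)=n-1-t(e)$.

\begin{lemma}\label{heller}
Suppose that all independent families of at most $2d$ vectors of $S$ have index $1$.
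Let $\{x_i,e-x_i\}$, $1\le i\le t(e)$, be the triangles of $e$. Then $e$ and the $x_i$ are
independent, so that $q(e)\ge0$, and
$$\ex(S/e)=\ex(S)+q(e)\,.$$
\end{lemma}

\begin{proof}
The vectors of $S$ and of $S/e$ are primitive, and two distinct lifts of a vector of $S/e$ differ
by $\pm e$. So the images of the $\pm x_i$ have two lifts, and all other vectors of $S/e$
have one. This gives $s(S)-s(S/e)=t(e)+1$. The images of the $x_i$ are pairwise
non-proportional, so a circuit among them would have at least $3$ elements. Lemma
\ref{lift} would then contradict the hypothesis.
\end{proof}

We say that $S$ is \emph{locally unimodular} if all its independent families of at most
$36d$ vectors have index $1$. We use two kinds of reduction.

(I) If $S$ is not locally unimodular, contract the span of an independent family of at most
$36d$ vectors with index at least $2$.

(II) If $S$ is locally unimodular, contract one vector $e$. This adds $q(e)\ge0$ to the excess.

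Put $\theta=72d^7$. By (2), a sequence of reductions contains at most $\log_2d\le d$
steps (I); this is the ``stack'' argument of [G-N-W] and [P-S-W-X]. Hence, by Lemma
\ref{loss}, \emph{the steps {\rm(I)} together lower the rank by at most $36d^2$, and the excess
by at most $\theta n$.} Reducing down to rank $0$ gives a version, valid for every $n$, of
the bound of [P-S-W-X].

\begin{corol}\label{density}
Every system of rank $n$ has excess at most $\theta n$.
\end{corol}

\section{Systems with many triangles}

\begin{theorem}\label{graph}
Let $S$ be locally unimodular, of rank $n\ge100\theta$, with $q(e)\le n/30$ for all
$e\in S$. Then $S\subset P-P$ for some affinely independent set $P\subset L$.
\end{theorem}

The proof consists of three lemmas. We build a dense graph around each vector of $S$,
and then show that these graphs fit together.

\begin{lemma}
For every $e\in S$ there is an affinely independent set $W_e\subset L$ containing $0$ and $e$,
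in which these two points are adjacent to all the others, and in which every point has at least
$14n/15$ neighbours. It has more than $0.45\,n^2$ edges.
\end{lemma}

\begin{proof}
Take $W_e=\{0,e,x_1,\dots,x_{t(e)}\}$ as in Lemma \ref{heller}. We remain free to replace
$x_i$ by $e-x_i$. Say that two distinct indices $i,j$ are \emph{linked} if $S$ contains a vector
congruent to $x_j\pm x_i$ modulo $e$.

Fix $i$, and put $f=x_i$ and $g=e-f$. The system $S/g$ satisfies the hypothesis of Lemma
\ref{heller}, so the common image of $e$ and $f$ has at most $n-2$ triangles. By independence,
the $t(e)-1$ triangles of $e$ other than $\{f,g\}$ give distinct triangles in $S/g$. So do the
$t(f)-1$ triangles of $f$ other than $\{e,-g\}$. The two lists therefore have at least
$$t(e)+t(f)-n\ge\frac{14n}{15}-2$$
common members. Each of them provides an index $j\ne i$ and a vector $y=x_j+kg$, $k\in\Z$,
such that $y$ and $y-f$ lie in $S$. One of these two vectors is congruent modulo $e$ to
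$x_j+k'x_i$ with $k'\ne0$. Together with $e$ and $x_j$ it has index at least $|k'|$, whence
$k'=\pm1$. Thus $i$ is linked to at least $14n/15-2$ indices.

The graph of links consequently has a spanning tree of depth at most $2$. Replacing some $x_i$
by $e-x_i$, we arrange that for each edge $ij$ of this tree, $S$ contains a vector congruent to
$x_i-x_j$. Then no vector of $S$ is congruent to a sum $x_i+x_j$ with $i\ne j$. Indeed, with $e$
and the vectors of the tree path from $i$ to $j$, it would form an independent family of at most
$6$ vectors with even index.

Every link is thus given by a vector $v=x_i-x_j+ke$. The family made of $v$, one of
$x_i,x_i-e$ and one of $x_j,x_j-e$ can be chosen independent and of index at least $|k|+1$.
So $k=0$, and $x_i$, $x_j$ are adjacent. This proves the assertion on degrees. Finally
$|W_e|\ge29n/30$, and $\frac12\cdot\frac{29}{30}\cdot\frac{14}{15}>0.45$.
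\end{proof}

We now fix $e$ and put $W=W_e$. Let $P\supset W$ be the set of points of $L$ which have
at least $n/4$ neighbours in $W$.

\begin{lemma}
Every $y\in S$ is a difference of two points of $P$.
\end{lemma}

\begin{proof}
Distinct edges of $W$ are distinct pairs of vectors of $S$, and the same holds for $W_y$.
By Corollary \ref{density}, the number $E$ of pairs which occur in both graphs satisfies
$$E\ge0.9\,n^2-\frac{n(n+1)}2-\theta n\ge\frac38(n+1)^2.$$
Consider the subgraph of $W$ formed by these $E$ edges. By the Cauchy--Schwarz inequality,
the sum of the degrees of the two ends of an edge is on average at least
$4E/(n+1)\ge\frac32(n+1)$. So the ends $w,w'$ of some edge have at least $(n+1)/2$ common
neighbours $p$ in this subgraph.

Translate $W_y$ so that it contains $w$ and $w'$. For each such $p$, the vectors $w-p$ and $p-w'$
are differences of points of $W_y$, with sum $w-w'$. Since $W_y$ is affinely independent, it
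contains $p$ or $w+w'-p$. Hence one of the sets $W_y$ and $w+w'-W_y$ shares more than $n/4+2$
points with $W$. In this set, the two points coming from $0$ and $y$ are adjacent to all the
others. They therefore belong to $P$, and their difference is $\pm y$.
\end{proof}

\begin{lemma}
The set $P$ is affinely independent.
\end{lemma}

\begin{proof}
Otherwise choose a minimal set $X\subset P\sm W$ such that $Q=W\cup X$ is affinely dependent.
Then $Q$ has a unique affine relation $a$, whose support contains $X$.

Consider the colourings of $Q$ with two connected colour classes $A\ni0$ and $B\ni e$. By Lemma
\ref{bond} they all satisfy $|a(A)|\le d$. So if the colours of $r$ points of the support can be
changed independently, then $r\le2d$. Note that the $x_i$ may be coloured arbitrarily, provided that
each point of $X$ receives the colour of one of its neighbours in $W$.

If the $x_i$ are coloured at random, a given point of $X$ has neighbours of both colours with
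probability at least $\frac12$. For some choice, therefore, at least half of the points of $X$
are free, and $|X|\le4d$. Next, tie each point of $X$ to one neighbour in $W$, and fix the colours of
these points. The remaining $x_i$ are free. Hence the support has at most
$4d+4d+2d+2\le12d$ points.

A point of $W$ is adjacent to at least $n/4-n/15-1>36d$ of the neighbours in $W$ of any given
point of $P$. We can thus join the successive points with $a_p>0$ by paths of length $3$, each
using two new points of $W$ outside the support, and do the same for the points with $a_p<0$.
We obtain disjoint connected sets $A$ and $B$ with $|A\cup B|\le36d$. Moreover $a(A)\ge2$,
since otherwise $a$ would equate two distinct points. Lemma \ref{bond}, applied to $A\cup B$,
contradicts local unimodularity.
\end{proof}

\section{Systems with at least $n(n+1)/2$ pairs}

\begin{theorem}\label{normal}
There is an absolute constant $C$ with the following property. If $S$ generates $L$ and
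$\ex(S)\ge0$, then
$$L=K\oplus\Z e_1\oplus\dots\oplus\Z e_m\,,\qquad e_i\in S,\quad
\operatorname{rank}K\le Cd^8,$$
and every vector of $S$ lies in $K$, lies in some $\pm e_i+K$, or equals some $e_i-e_j$.
\end{theorem}

\begin{proof}
We may assume $n\ge10^4d\theta$, since otherwise $K=L$ is suitable.

{\sl Reduction to a graph.} Perform the reductions of Section 3 as long as possible, allowing a
step (II) only when $q(e)$ exceeds one thirtieth of the current rank. While the rank is at least
$n/2$, such a step raises the excess by more than $n/60$. The excess starts non-negative, loses
at most $\theta n$ in all, and never exceeds $\theta n$. So there are at most $120\theta$
steps (II). We end with a system $S/F$ which satisfies the hypotheses of Theorem \ref{graph},
with
$$k=\dim F\le121\theta,\qquad\ex(S/F)\ge-\theta n\,.$$
Thus $S/F$ is the set of edges of a connected graph $G$ on $n-k+1$ affinely independent points.
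At most $\theta n$ pairs of vertices are non-adjacent. The triangles of an edge correspond to the
common neighbours of its ends, so all degrees exceed $0.9\,n$.

{\sl Lifting the graph.} Call a $3$-cycle of $G$ \emph{twisted} if its three sides, oriented
cyclically, have lifts in $S$ with non-zero sum. This sum lies in $F$. We claim that $G$ has at most
$2dk$ vertex-disjoint twisted $3$-cycles.

Suppose there are more, and choose a basis of $F$ in $S$. One coordinate is non-zero on $2d+1$ of the
sums. After contracting the other basis vectors, we may assume $L\cap F=\Z e$. Choose a side in
each of these $2d+1$ cycles, and join these sides into one cycle by means of $2d+1$ new vertices.
Each chosen side may be replaced by the two other sides of its $3$-cycle. Every resulting cycle is
a circuit of $S/F$ with coefficients $1$, and the sum of the lifts of its edges is of the form $\lambda e$.
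Each replacement changes $\lambda$ by a fixed non-zero integer. As in Lemma \ref{lift}, we obtain
an independent family of index at least $(2d+1)/2$. This contradiction proves the claim.

Delete the vertices, at most $6dk$ in number, of a maximal family of disjoint twisted $3$-cycles. More than
$n/2$ vertices remain, so one of them, say $o$, has at most $4\theta$ non-neighbours. Let
$p_1,\dots,p_m$ be its remaining neighbours, and let $e_i\in S$ be a lift of $p_i-o$. Let $K$ be the
set of vectors of $L$ whose image lies in the span of the $p-o$, where $p$ runs through the vertices of $G$
other than the $p_i$. The $e_i$ are independent modulo $K$, and
$\operatorname{rank}K\le k+6dk+4\theta$.

A vector of $S$ which lies neither in $K$ nor in any $\pm e_i+K$ lifts some $p_i-p_j$.
It equals $e_i-e_j$, because the cycle $(o,p_i,p_j)$ is not twisted. Since $S$ generates $L$, the
decomposition follows.
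\end{proof}

In this situation we write $\xi_i$ for the coordinate on $e_i$, and we put
$$S_0=S\cap K,\qquad U_i=\{u\in K\mid e_i-u\in S\}\,.$$
We call $U_i$ the \emph{type} of $i$.

\begin{corol}\label{finite}
For given $d$, there are up to isomorphism finitely many possibilities for $K$ equipped with $S_0$
and with the set of types.
\end{corol}

\begin{proof}
Contracting all the $e_i$ gives a system in $K$, made of $S_0$ and the non-zero vectors of the
$\pm U_i$. A basis of $\R K$ taken from this system has bounded cardinality and index at most $d$. By
Cramer's rule, the coordinates of all vectors of the system in this basis are at most $d$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{section}]
Apply Theorem \ref{normal} to the lattice generated by the minimal vectors. If $e_i-e_j$ were not
minimal, the form $\xi_i\xi_j$ would vanish on all minimal vectors. So $N(e_i)=2$ and
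$e_i\cdot e_j=1$ for $i\ne j$, and the $e_i$ generate $\A_m$.
\end{proof}

\section{Series of perfect lattices}

We denote by $(\va_i)$ the canonical basis of $\Z^m$. Recall that $\D_{2t}$ contains $2t$ orthogonal roots,
of index $2^{t-1}$. Hence a lattice whose minimal vectors include a root system $\D_m$ has maximal
index at least $2^{\lfloor m/2\rfloor-1}$.

\begin{prop}\label{series}
Let $(M,h)$ be as in {\rm(1)}, with $M$ well rounded. Then $M_m$ has minimum $2$. If the pair is not
admissible, $M_m$ contains $\D_m$. If it is admissible, then:

{\rm(i)} the minimal vectors of $M_m$ are the $(0,\va_i-\va_j)$ with $i\ne j$ and the
$(y,(h\cdot y)\va_i)$ with $y\in S(M)$;

{\rm(ii)} $M_m$ is perfect (resp.\ generated by its minimal vectors) if and only if $M$ is;

{\rm(iii)} $\iota(M_m)$ is non-decreasing, and it is constant for $m\ge\dim M$.
\end{prop}

\begin{proof}
We have $(h\cdot y)^2\le N(y)$, so $|h\cdot y|\le1$ on $S(M)$. If $|h\cdot y|\le1$, then
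$N(y,x)\ge N(y)$, and the non-zero vectors of norm at most $2$ are those listed in (i). If
$|h\cdot y|\ge2$, then $N(y,x)\ge\sum x_i^2\ge2$. Equality occurs only for $N(h)=1$ and
$(y,x)=\pm(2h,\va_i+\va_j)$ with $i\ne j$. This proves the first assertions and (i).

(ii) The projection of $M_m$ onto $M$ maps $S(M_m)$ into $S(M)\cup\{0\}$, so both properties pass
from $M_m$ to $M$. Conversely, $M_m$ is generated by the $m$ isometric copies
$\{(y,(h\cdot y)\va_i)\}$ of $M$. If $M$ is perfect, a quadratic form which vanishes on $S(M_m)$
vanishes on these copies. It is then a combination of the $x_ix_j$ with $i<j$, and it is zero because
it vanishes on the $(0,\va_i-\va_j)$.

(iii) Each section $x_i=0$ of $M_m$ is $M_{m-1}$, so the index is non-decreasing. Let $m>\dim M$, and
let $B$ be a basis of $\R M_m$ made of minimal vectors. If $B$ contains some $(0,\va_i-\va_j)$,
contracting this vector amounts to adding two coordinates. This gives a family of minimal vectors of $M_{m-1}$
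with the same index. Otherwise, since $|B|<2m$, some $x_i$ is non-zero on exactly one vector of $B$,
where it equals $\pm1$. Removing this vector leaves a family of the same index in the section $x_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be perfect, of maximal index $d$ and large dimension $n$, and generated by its minimal vectors.
Decompose it as in Theorem \ref{normal}. We have seen that all $e_i-e_j$ are minimal.

{\sl The types.} Each $U_i$ spans $\R K$. Otherwise some non-zero linear form $\varphi$ would vanish on
$U_i$ and on all the $e_j$, and $\xi_i\varphi$ would vanish on $S(L)$. Let $\pi_i$ be the
orthogonal projection of $e_i$ on $\R K$. Then
$$U_i=\{u\in K\mid2\pi_i\cdot u=N(u)\}\,,$$
so that $U_i$ and $\pi_i$ determine each other.

Consider the following linear equations, whose unknowns are a quadratic form $Q$ on $\R K$ and one
linear form $\varphi_U$ on $\R K$ for each type $U$:
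$$Q(y)=2\quad(y\in S_0),\qquad\varphi_U(u)=Q(u)\quad(u\in U)\,.$$
One solution is given by $N$ and the $2\pi_i$. Any solution defines a quadratic form
$$y+\sum\xi_ie_i\longmapsto Q(y)+\sum\xi_i\varphi_{U_i}(y)+N\Big(\sum\xi_ie_i\Big)
\qquad(y\in\R K)$$
which equals $2$ on $S(L)$. By perfection, the solution is unique. But the equations depend only on
the data of Corollary \ref{finite}. Hence there are finitely many possibilities for the
\emph{Euclidean} lattice $K$ together with the set of the $\pi_i$. In particular there is an $\eta>0$,
depending only on $d$, such that $N(\pi_i-\pi_j)\ge\eta$ whenever $U_i\ne U_j$.

Suppose that two distinct types occur $a$ and $b$ times. The centroids of the two corresponding sets of
vectors $e_i$ are at squared distance $\frac1a+\frac1b$. Projecting on $\R K$ gives
$\frac1a+\frac1b\ge\eta$. So all types but one occur a bounded number of times.

{\sl The pair $(M,h)$.} Enlarge $K$ by adjoining the $e_i$ of these rare types, and rename the other
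ones $e_1,\dots,e_m$. They all have the same scalar products with the new $K$. Put
$M=K\oplus\Z e_1$, and let $h$ be the dual vector which gives the coordinate on $e_1$. The pair
$(M,h)$ belongs to a finite list depending only on $d$. The map
$$y+\sum x_ie_i\longmapsto\Big(y+\big(\sum x_i\big)e_1,\,x\Big)\qquad(y\in K)$$
identifies $L$ with the group $M_m$, and carries the norm of $L$ to the form (1). This form is
positive at the real vector given by $y=h$, $x_i=N(h)/m$, so $N(h)<m/(m-1)$. Since the list is finite and $n$ is large,
we have $N(h)\le1$. By Proposition \ref{series}, the pair is admissible, $M$ is perfect and generated by its
minimal vectors, and the limit of $\iota(M_m)$ is $d$. We keep in the list only the pairs with these
properties. By the same proposition, their series consist in large dimension of lattices of the required kind.

{\sl Coincidences.} It remains to show that if two of these series have isometric members
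$M_m\simeq M'_{m'}$ in a large dimension $n$, then the same holds in dimension $n+1$. We can then keep
one series out of each class of series which eventually coincide.

Identify both lattices with $L$. The minimal vectors $v$ with $v\cdot L\subset\Z$ form a root system.
It contains the system $\A_{m-1}$ of the $(0,\va_i-\va_j)$, and likewise $\A_{m'-1}$. Both have rank
greater than $n/2$, so they lie in the same irreducible component. Since the index is bounded, this
component is of type $\A_r$, with $r\le n$. Our two subsystems consist of all the roots supported on $m$,
resp.\ $m'$, of its $r+1$ coordinates, and they share at least five coordinates. After renumbering, and
negating the isometry if necessary, we have $(0,\va_i-\va_j)=(0,\va'_i-\va'_j)$ for $i,j\le5$.
Taking scalar products gives $x_1-x_j=x'_1-x'_j$ on $L$ for $j\le5$. On a given minimal vector,
$x_j=x'_j=0$ for some $j\le5$, by Proposition \ref{series} (i). Hence $x_1=x'_1$ on $S(L)$, and so on $L$.
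Now $M_{m+1}$ is obtained by applying (1), with two coordinates, to $L$ and the linear form $x_1$.
Therefore $M_{m+1}\simeq M'_{m'+1}$.
\end{proof}

We end this section with the Barnes lattices ([Ba]; [M2], Chapter 8). Let $\omega=e^{2i\pi/3}$. For
$r\ge1$ and $n>2r$ put
$$L_n^r=\Big\{x\in\Z[\omega]^r\times\Z^{n-2r}\ \Big|\ \sum x_i\equiv0\bmod(1-\omega)\Big\},$$
with the norm $\sum|x_i|^2$. This is the series of the admissible pair formed by $L_{2r+1}^r$ and its
last coordinate.

\begin{prop}\label{barnes}
The lattice $L_n^r$ is generated by its minimal vectors, and
$$s(L_n^r)=\frac{n(n+1)}2+(r-1)n+\frac{r(r-7)}2\,,\qquad\iota(L_n^r)\le3^{r-1}.$$
Moreover $L_n^2$ is perfect.
\end{prop}

\begin{proof}
Let $P$ be the set of the $n+r$ vectors of $\Z[\omega]^r\times\Z^{n-2r}$ with a single non-zero coordinate,
equal to a power of $\omega$. The minimal vectors are the differences of two points of $P$ with
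different supports, so $s=\binom{n+r}2-3r$. Let $\tau_i\in\Z^P$ be the formal sum of the three points
in the $i$-th complex coordinate. Then $L_n^r=\Z_0^P/\langle\tau_i-\tau_j\rangle$, and the minimal
vectors generate it.

Any $n$ independent minimal vectors form a forest on $P$ with $r$ components. Let $t_{ij}$ be the number
of points of $\tau_i$ in the $j$-th component. The index of the forest is $\frac13|\det(t_{ij})|$. It is
at most $3^{r-1}$, because each row is non-negative with sum $3$.

Finally, the minimal vectors of $L_5^2$ can be written $\pm u_i$, $\pm v_j$, $\pm(u_i-v_j)$, with
$u_1+u_2+u_3=v_1+v_2+v_3$. Let $Q$ be a symmetric bilinear form such that $Q(y,y)=0$ for all these vectors. Then
$Q(u_i,v_j)=0$, hence $Q(u_i,u_1+u_2+u_3)=0$, hence $Q(u_i,u_j)=0$. Likewise $Q(v_i,v_j)=0$, so $Q=0$.
Proposition \ref{series} extends this to $L_n^2$.
\end{proof}

\section{Common neighbours of a large regular simplex}

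Let $L$ be a well rounded lattice with $\iota(L)\le d$. Let $U$ and $X$ be non-empty finite subsets of $L$, and
let $H$ be a subspace containing $U-U$. We assume that

$\bullet$ each point of $X$ is adjacent to all other points of $X\cup U$;

$\bullet$ for $u\in U$, the vectors $x-u$ $(x\in X)$ are independent modulo $H$;

$\bullet$ $m=|X|$ is greater than $4d^4$ and than $|U|$.

The differences of points of $U$ then behave like minimal vectors, in the following sense.

\smallskip
(V) \emph{An independent family made of such differences and of minimal vectors lying in $H$ has index at most $d$.}

\smallskip\noindent
Indeed, replace each difference $u-u'$ by the two minimal vectors $x-u$ and $x-u'$, using a new point
$x\in X$ each time. The family remains independent, and its index does not decrease.

The set $U$ is almost a spherical code with angles at least $\pi/2$. The next result is an arithmetic
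analogue of the known splitting of such codes into orthogonal simplices ([R], [Ku]).

\begin{prop}\label{blocks}
Let $\rho$ be the dimension of the space of affine relations of $U$. Then $3^\rho\le d$.

More precisely, let $c$ be the centroid of $X$, and suppose $\rho\ge1$. Then $U$ contains the vertex sets
of $\rho+1$ simplices, pairwise disjoint, and these simplices have a common relative interior point $z$, with
$N(z-c)\le1/m$. Let $g_i$ be the least common denominator of the barycentric coordinates of $z$ in the $i$-th
simplex. Then $g_i\ge2$, with equality for at most one $i$, and
$$\frac{g_0g_1\cdots g_\rho}{\gcd(g_0,\dots,g_\rho)}\le d\,.$$
\end{prop}

\begin{proof}
The first assertion follows from the second one. For distinct $u,v\in U$ we have $N(u-c)=1+1/m$ and
$N(u-v)\ge2$, hence $(u-c)\cdot(v-c)\le1/m$.

An affine circuit of $U$ gives an equality $\sum a_uu=\sum b_vv=gz$. Here the $a_u$ and $b_v$ are positive
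integers, coprime as a whole, with disjoint supports and the same sum $g$. We call these two supports \emph{blocks}.
By (V) and the proof of Lemma \ref{bond}, we have $g\le d$. Multiplying the two expressions of $z-c$ gives
$N(z-c)\le1/m$; in particular a block has at least two points. If $g',z'$ come from another circuit, the
vector $gg'(z-z')$ of $L$ has norm at most $4d^4/m<2$. Thus $z$ is the same for all circuits.

Let $B\ne B'$ be blocks, and let $\beta,\beta'\in\R^U$ be the barycentric coordinates of $z$ in them.
The non-zero relation $\beta-\beta'$ contains a circuit with the same signs. The two blocks of this circuit
lie in $B$ and $B'$ respectively, and have $z$ in their convex hulls. So they equal $B$ and $B'$, and
$B\cap B'=\emptyset$.

Since circuits span the space of relations, this space consists of the $\sum t_i\beta_i$ with $\sum t_i=0$,
where $i$ runs through the blocks. Hence there are $\rho+1$ blocks. Such a relation is integral if and only if
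$t_i\in g_i\Z$ for all $i$. Take the group generated by the differences of points in the union of the blocks,
and divide it by the edges of a spanning tree on each block. The quotient is
$\Z_0^{\rho+1}/(\Z_0^{\rho+1}\cap\bigoplus g_i\Z)$, of order $\prod g_i/\gcd(g_i)$. By (V), this order is at most $d$.

Finally, suppose that two of the $g_i$ equal $2$, so that $u+u'=v+v'=2z$. Then
$$N(u-u')+N(v-v')=2N(u-v)+2N(u-v')\ge8\,,$$
and we may assume $N(u-u')\ge4$. For distinct $x,x'\in X$, the non-zero vector $x+x'-u-u'$ has norm
$6-N(u-u')\le2$. So all the vectors $\pm(x-z)\pm(x'-z)$ are minimal. They form a root system $\D_m$,
which is impossible since $2^{\lfloor m/2\rfloor-1}>d$.
\end{proof}

\section{Perfect lattices of maximal index at most three}

In view of Theorem \ref{main} and Proposition \ref{barnes}, Theorem \ref{three} reduces to the following statement.

\begin{theorem}\label{small}
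Let $(M,h)$ be admissible, with $M$ perfect and generated by its minimal vectors. If $\iota(M_m)\le3$ for
all $m$, then $M_m$ is isometric to $\A_n$ or to $L_n^2$. In the second case its maximal index is $3$ for large $m$.
\end{theorem}

We put $K=M\cap h^\perp$, $S_0=S(M)\cap K$ and $U=\{u\in S(M)\mid h\cdot u=1\}$, so that
$S(M)=S_0\cup\pm U$. The set $U$ spans $\R M$, since otherwise $S(M)$ would lie in a union of two hyperplanes.
We use the positive semi-definite form
$$\nu(y,y')=y\cdot y'-(h\cdot y)(h\cdot y'),\qquad\nu(y)=\nu(y,y)\,.$$
If $y\in M$ and $h\cdot y=1$, then $\nu(y)\ge1$, with equality exactly on $U$. For distinct $u,v\in U$ put
$c_{uv}=-\nu(u,v)$. We have $N(u-v)=2+2c_{uv}$, and $\nu(u+v)>0$ by admissibility. Hence
$$0\le c_{uv}<1\,.$$

For large $m$, Section 7 applies in $M_m$ to the points $(u,\va_1)$, to $X=\{(0,\va_1-\va_i)\}$ and to
$H=\R K$. By (V), the set $\Sigma=S_0\cup\{u-v\mid u\ne v\in U\}$ is a system in $K$ with $\iota(\Sigma)\le3$.

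\subsection{The set $U$ is dependent}
Proposition \ref{blocks} gives $\rho=1$ and $g_0=g_1=3$. Here $N(z-c)=\nu(z)+1/m$, so $\nu(z)=0$.
Since $\nu(2u+v)>0$, both blocks are triples with sum $3z$. From $\nu(z,\cdot)=0$ we get
$c_{uv}=\frac12$ inside a triple, and $c_{uv}=0$ when $u$ lies in a triple and $v$ does not lie in that triple.

Let $F$ be the span of the differences of these six points. Spanning trees of the two triples have index $3$
in the group generated by these differences. So this group is $K\cap F$, and $\iota(\Sigma/F)=1$ by (2).
Modulo $F$ the six points merge, and $U$ becomes an affinely independent set. Its differences lie in
$\Sigma/F$, so they generate $K/(K\cap F)$. Hence $M=\Z U$. Moreover $\Sigma/F$ contains no other vector:
a vector $\sum y_pp$, completed by spanning trees of $\{y_p>0\}$ and of its complement, has index
$\sum_{y_p>0}y_p$.

For $u,v$ outside the triples, the coordinates $y_u,y_v$ are well defined linear forms on $M$. If
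$y_uy_v\ne0$ for a minimal vector $y$, then $y=\pm(u-v)+y'$ with $y'\in F$, and
$2=N(y)=2+2c_{uv}+N(y')$. By perfection such a vector exists, so $c_{uv}=0$. Thus the points of $U$ and the $\va_i$ have the
same Gram matrix as the set $P$ in the proof of Proposition \ref{barnes}, with $r=2$.
The map $(y,x)\mapsto y-\sum x_i\va_i$ identifies $M_m$ with $\Z_0^P/\Z(\tau_1-\tau_2)=L_n^2$.
We have seen that index $3$ occurs for large $m$.

\subsection{The set $U$ is a basis of $\R M$}
We write $y=\sum y_uu$. The \emph{weight} of $y\in K$ is $w(y)=\sum_{y_u>0}y_u$.

\begin{lemma}
The set $U$ generates $M$.
\end{lemma}

\begin{proof}
Let $j=[M:\Z U]$. A spanning tree on $U$ has index $j$, so $j\le3$. Completing $y\in S_0$ by two trees as above gives
$j\,w(y)\le3$. If $j>1$, then some $y\in S_0$ has a non-integral coordinate.

Suppose $j=2$. Then $y$ has $2a\le6$ non-integral coordinates. The lattice $K$ contains all the vectors
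$\frac12\sum\pm u$ supported on these points, with $a$ signs of each kind. The mean of the product of two signs is
$-1/(2a-1)$, and $\sum_{u\ne v}\nu(u,v)\ge-2a$ on these points. So the mean norm of these vectors is at most
$a^2/(2a-1)<2$, which is absurd.

Suppose $j=3$, so that $w(y)\le1$. If $y_u-y_v>1$, subtracting $u-v$ lowers the weight. We thus reach a
non-zero $y\in K$ with coordinates in $\frac13\Z$, weight at most $1$, and $\max y_u-\min y_u\le1$. It satisfies
$\sum y_u^2\le\frac39+\frac59$. Since the $c_{uv}$ are non-negative,
$$N(y)\le\nu(y)+\nu\Big(\sum|y_u|u\Big)\le2\sum y_u^2<2\,,$$
which is again absurd.
\end{proof}

Let $\Gamma$ be the graph on $U$ whose edges are the pairs with $c_{uv}>0$. Call a vector of $S_0$
\emph{exotic} if its weight is $2$ or $3$. The other vectors of $S_0$ are the $u-v$ with $c_{uv}=0$. By perfection,
the equations
$$\sum_{uv\in\Gamma}t_{uv}\,y_uy_v=0\qquad(y\text{ exotic})\eqno(4)$$
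have only the solution $t=0$. If there is no exotic vector, then $\Gamma$ has no edge, $U$ is orthonormal for $\nu$,
and $M_m\simeq\A_n$. We now suppose that exotic vectors exist, and we shall find a non-zero solution of (4).

Let $y$ be exotic and $y_u>0$. Since $u-y\notin U$, we have $\nu(u-y)>1$, and therefore
$$1>\nu(u,y)\ge y_u-\sum_{v\ne u,\ y_v>0}y_vc_{uv}\,.$$
As $w(y)\le3$, this forces $y_u=1$, and $c_{uv}>0$ for some $v$ with $y_v>0$. The same applies to $-y$.
So $y=\sum_{u\in A}u-\sum_{u\in B}u$ for two disjoint sets with $w(y)$ elements, the \emph{sides} of $y$.
We write $y=(A,B)$. Each point of a side is joined in $\Gamma$ to another point of that side. If
$A=\{a,b\}$ and $B=\{u,v\}$, the equality $N(y)=2$ reads
$$c_{ab}+c_{uv}=1+c_{au}+c_{av}+c_{bu}+c_{bv}\,.\eqno(5)$$
Thus $c_{ab}$ and $c_{uv}$ both exceed each of the four other coefficients.

\begin{lemma}\label{pairs}
Let $y=(A,B)$ and $y'=(A',B')$ be exotic. After negating $y'$ if necessary, we have
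$A\cap B'=B\cap A'=\emptyset$, and each of the sets $A\sm A'$, $A'\sm A$, $B\sm B'$, $B'\sm B$ has at most one
point. If both weights are $3$, then moreover $A=A'$ or $B=B'$.
\end{lemma}

\begin{proof}
Let $P,Q\subset U$ be disjoint. Completing $y,y'$ by spanning trees of $P$, of $Q$ and of the rest of $U$ gives
$$|y(P)y'(Q)-y(Q)y'(P)|\le3\,.$$
Taking $P=A$ and $Q=A'\sm(A\cup B)$, and using symmetry, we see that a side of one vector has at most one point
outside the support of the other.

Suppose that a side of $y'$ contains points $a\in A$ and $u\in B$. Taking $P=\{a,u\}$ and $Q=A\sm\{a\}$ gives
$w(y)=2$, say $A=\{a,b\}$ and $B=\{u,v\}$. The other side of $y'$ contains $b$ or $v$, say $b$. Then $A$
meets both sides of $y'$, so $w(y')=2$ as well. Applying (5) to $y$ and $y'$ gives $c_{ab}>c_{au}>c_{ab}$,
a contradiction. Hence each side of one vector meets exactly one side of the other, and the first assertion follows.

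If both weights are $3$, and if $a'\in A'\sm A$ and $b\in B\sm B'$, then $P=A$ and $Q=\{a',b\}$ give the
determinant $5$, which is impossible.
\end{proof}

Fix an exotic vector $y_0=(A,B)$ of largest weight, and choose the sign of every exotic vector so that its first
side meets $A$. By the lemma, two points in one side of an exotic vector never lie in opposite sides of another.
So if $t$ is supported on edges contained in sides, equation (4) says that the sum of $t$ over the
edges inside the two sides of $y$ is zero.

{\sl Case 1: $w(y_0)=2$.} Take $t=1$ on all first sides, and $t=-1$ on all second sides.

In the other cases $w(y_0)=3$. The first sides of two vectors of weight $3$ meet in $A$, so by the lemma
these two vectors have the same first side or the same second side. Hence one side is common to all of them, and
we may assume that it is $A$. The sides of a vector of weight $2$ are contained in those of every vector of weight $3$.

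{\sl Case 2: there is no vector of weight $2$.} Take $t=1$ and $t=-1$ on two edges inside $A$.

{\sl Case 3: there is a vector of weight $2$, and $y_0$ is not the only one of weight $3$.} All vectors of
weight $2$ then have the same second side $\{u,v\}$. The second sides in weight $3$ are sets $\{u,v,b_i\}$, with
distinct $b_i$. Take $t=1$ on the edges inside $A$, and $t_{uv}=-1$. Then solve the $i$-th equation of weight $3$
by means of an edge joining $b_i$ to $u$ or $v$.

{\sl Case 4: $y_0$ is the only vector of weight $3$.} If $A$ and $B$ contain equally many edges, take $t=1$
inside $A$ and $t=-1$ inside $B$. Otherwise we may assume that $A=\{a_1,a_2,a_3\}$ is a $3$-cycle of $\Gamma$,
and that $B$ is a path with ends $b,b'$. The vectors of weight $2$ are among the
$$y_i=y_0-a_i+b',\qquad y'_j=y_0-a_j+b\,.$$
If $y_i$ and $y'_j$ are minimal and $i\ne j$, then
$$2\le N(y_i+y'_j-y_0)=2+2(c_{a_ib}+c_{a_jb'}-c_{a_ia_j})\,,$$
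so $a_ib$ or $a_jb'$ is an edge. Let $I$ be the set of $i$ such that $y_i$ is minimal and $a_ib$ is not an edge.
Define $J$ likewise, with $y'_j$ and $a_jb'$. No pair $(i,j)\in I\times J$ has $i\ne j$, whence $|I|+|J|\le3$.
Let $k$ be the number of edges between $A$ and $B$. There are at most $k+3$ vectors of weight $2$. So (4) has at most
$k+4$ equations and at least $k+5$ unknowns.

In every case (4) has a non-zero solution. Theorem \ref{small} is proved.\qed

\section{Kissing number of a lattice of bounded index}

We prove Theorem \ref{kissing}. Put $r=\lfloor\log_3d\rfloor+1$ and
$$b_n=s_d(n)-\frac{n(n+1)}2-(r-1)n\,.$$
By Proposition \ref{barnes}, the integers $b_n$ are at least $r(r-7)/2$ for $n>2r$. They are therefore eventually
constant, once we have the following inequality.

\begin{prop}
For large $n$ we have $b_n\le b_{n-1}$.
\end{prop}

\begin{proof}
Let $L$ attain $s_d(n)$. We may assume that it is generated by its minimal vectors. The example of $\A_n$ shows
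that $s(L)\ge\frac{n(n+1)}2$, so Theorem \ref{normal} applies. Put $k=\operatorname{rank}K=n-m$. By Corollary
\ref{finite}, the number of types and their cardinalities are at most some constant $D$ depending only on $d$.
Let $U$ be a most frequent type, and let $I$ be the set of indices of this type. Then $|I|\ge m/D$.

For $i\in I$, the section $\xi_i=0$ of $L$ is well rounded, because every type still occurs in it. Its maximal index is
at most $d$. It contains all pairs of minimal vectors of $L$ except $|U|+\delta_i$ of them, where $\delta_i$ is the
number of $e_j$ adjacent to $e_i$. It suffices to find $i\in I$ with
$$|U|+\delta_i\le n+r-1\,.$$
This holds if some $e_i$ with $i\in I$ is non-adjacent to at least $D$ of the other $e_j$. Otherwise a greedy choice
gives a set $X$ of at least $|I|/D$ pairwise adjacent vectors $e_i$ with $i\in I$. For large $n$, Proposition \ref{blocks}
applies to $U$, $X$ and $H=\R K$, and gives $|U|\le k+1+(r-1)$. Since $\delta_i\le m-1$, every $i\in I$ is then suitable.
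\end{proof}

Thus the Barnes lattices $L_n^r$ have, up to a bounded number of vectors, the largest kissing number among the
well rounded lattices of maximal index less than $3^r$.

\end{document}
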